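# Real loci in the Fatou set and dense groups of automorphisms of real surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the restriction to the real locus of automorphisms of real algebraic surfaces. We first determine the classes of surfaces on which an automorphism of positive entropy can contain the whole real locus in its Fatou set. Examples were known only on K3 surfaces. We give an explicit one on a rational surface, defined over $\mathbf Q$. We also give examples on Enriques and K3 surfaces, defined over number fields, whose Fatou set fills a proportion of the volume arbitrarily close to $1$. We then exhibit an open set of real K3 surfaces whose real locus is a sphere and whose automorphisms are dense among all area-preserving diffeomorphisms of that sphere.

## Introduction

A real algebraic surface is a smooth complex projective surface $X$ with an antiholomorphic involution $\sigma$. The fixed set of $\sigma$ is denoted by $X(\mathbf R)$.

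**Throughout, $X(\mathbf R)$ is non-empty, and automorphisms are biregular on $X(\mathbf C)$ and commute with $\sigma$.**

### Dynamics of automorphisms

An automorphism $f$ is *loxodromic* when its entropy on $X(\mathbf C)$ is positive. By a theorem of Cantat [Can99], $X$ is then rational, or is obtained by blowing up an abelian, K3 or Enriques surface. Moncet's thesis [Mon12] asks how much of this complexity must be visible on $X(\mathbf R)$.

### Julia set and Fatou set

The *Fatou set* $\mathsf{Fatou}(f)$ is the domain of normality of $(f^n)_{n\in\mathbf Z}$, and the Julia set is its complement. A *Herman ring* is an invariant open set on which $f$ is conjugate to a rotation
$$(x,y)\mapsto(e^{2\pi i\alpha_1}x,e^{2\pi i\alpha_2}y)$$
of a Reinhardt domain of $(\mathbf C^*)^2$, with $1,\alpha_1,\alpha_2$ linearly independent over $\mathbf Q$. It is contained in the Fatou set.

**Question** (Moncet). Can a loxodromic automorphism satisfy $X(\mathbf R)\subset\mathsf{Fatou}(f)$?

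Moncet proved that a component of $X(\mathbf R)$ inside the Fatou set is a sphere, a torus, a projective plane or a Klein bottle [Mon12, Ch. 13]. He realized the torus by a *birational* map of $\mathbb P^1\times\mathbb P^1$ [Mon12, Ch. 14]. Cao [Cao26] recently answered the question with a K3 surface whose real locus consists of two tori. Both constructions adjust two real parameters to make Herman's linearization theorem applicable, so neither controls the field of definition.

Our first result turns Moncet's birational example into an automorphism. Its rotation vector is computed exactly, so no adjustment is needed.

**Theorem 1.** *There is an automorphism $f$ of a real rational surface $X$, both defined over $\mathbf Q$, such that:*

1. *$X$ is the blow-up of $\mathbb P^1\times\mathbb P^1$ at six pairs of conjugate points, and $X(\mathbf R)$ is a torus;*
2. *$f$ is loxodromic;*
3. *$X(\mathbf R)$ is contained in a Herman ring.*

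K3 and Enriques surfaces carry a canonical volume, which we normalize to have mass $1$. The size of the Fatou set obeys no bound better than the trivial one.

**Theorem 2.** *For every $\eta>0$ there are an Enriques surface $Y$ and a loxodromic automorphism of $Y$, both defined over a real number field, such that $Y(\mathbf R)$ is a torus contained in a Herman ring of volume greater than $1-\eta$.*

*The K3 cover of $Y$ and a lift of the automorphism are also defined over a real number field. The real locus of this cover consists of two tori, contained in two Herman rings of total volume greater than $1-\eta$.*

On an abelian surface, the derivatives of the iterates of a loxodromic automorphism are unbounded at every point. The Fatou set is therefore empty, and it remains so after blowing up. Hence:

**Corollary 1.** *Among the four classes of surfaces in Cantat's theorem, those in which Moncet's question has a positive answer are exactly the rational, K3 and Enriques classes. Each of them contains an example defined over a number field.*

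### Automorphism groups

Kollár and Mangolte [KM09] showed that the birational diffeomorphisms of a surface birational to $\mathbb P^2_{\mathbf R}$ are dense in $\mathsf{Diff}(X(\mathbf R))$. On a K3 surface, automorphisms preserve a canonical area $\mu$ on $X(\mathbf R)$, so the group to consider is $\mathsf{Diff}_\mu(X(\mathbf R))$. Moncet proved that $\mathsf{Aut}(X)$ is not dense in it when an invariant $\alpha(X)$, the concordance, is positive [Mon12, Ch. 10]. In the other direction, Filip and Tosatti [FT23] found real K3 surfaces with sequences of nontrivial automorphisms tending to the identity on the real locus. We show that the closure can be the whole group.

**Theorem 3.** *There is a non-empty open set of smooth real surfaces $X$ of degree $(2,2,2)$ in $(\mathbb P^1)^3$ such that $X(\mathbf R)$ is a sphere and the three covering involutions generate a dense subgroup of $\mathsf{Diff}_\mu(X(\mathbf R))$, for the $\mathcal C^\infty$ topology.*

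Thus the hypothesis $\alpha(X)>0$ cannot be removed from Moncet's statement, even over $\mathbf Q$.

**Corollary 2.** *On each of these surfaces, the entropies on $X(\mathbf R)$ of the automorphisms form a dense subset of $[0,+\infty)$.*

**Remark.** Two questions remain open here. We neither construct nor exclude a sphere, a projective plane or a Klein bottle in the Fatou set. We also do not know whether Theorem 2 holds over $\mathbf Q$.

### Contents

Section 1 contains a linearization theorem, uniform in the size of the domain, and a criterion for being loxodromic. Section 2 proves Theorem 1. Section 3 proves Theorem 2; the passage to number fields uses K3 surfaces with complex multiplication. Section 4 is independent of the others and proves Theorem 3 and Corollary 2.

## 1. Preliminaries

We identify $\mathbf C^2/\mathbf Z^2$ with $(\mathbf C^*)^2$ by $(x,y)=(e^{2\pi iz_1},e^{2\pi iz_2})$, and put $\mathbb T^2=\mathbf R^2/\mathbf Z^2$. Complex conjugation becomes $(x,y)\mapsto(x^*,y^*)$, where $x^*=1/\bar x$. Let $R_\alpha(z)=z+\alpha$ and $|k|=|k_1|+|k_2|$. We write $\alpha\in\mathrm{DC}(\gamma,\kappa)$ if
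$$\operatorname{dist}(k\cdot\alpha,\mathbf Z)\ge\gamma|k|^{-\kappa}\qquad\text{for all }k\in\mathbf Z^2\setminus\{0\},$$
and call $\alpha$ *Diophantine* if this holds for some $\gamma,\kappa>0$.

### 1.1. Conjugation to a rotation

For a compact convex set $P=-P\subset\mathbf R^2$, put
$$U_r(P)=\{z\in\mathbf C^2/\mathbf Z^2:\operatorname{Im}z\in P+(-r,r)^2\}.$$
The following statement belongs to the theory of Arnold, Moser and Herman (see [He79, Annexe]). We give the proof because we need a constant independent of $P$.

**Proposition 1.1.** *Given $\gamma,\kappa>0$ and $0<r\le1$, there is $\varepsilon_0>0$ with the following property, for every $P$ and every $\alpha\in\mathrm{DC}(\gamma,\kappa)$. Let $F=R_\alpha+\varphi$, where $\varphi:U_r(P)\to\mathbf C^2$ is holomorphic, real on $\mathbb T^2$, and bounded by $\varepsilon_0$. Assume that $\int\varphi\,d\nu=0$ for some $F$-invariant probability measure $\nu$ on $\mathbb T^2$. Then there is a holomorphic embedding $\psi:U_{r/2}(P)\to U_r(P)$ such that $\psi(\mathbb T^2)=\mathbb T^2$ and $F\psi=\psi R_\alpha$.*

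*Proof.* Let $\varepsilon=\sup|\varphi|$ and $0<\delta<r/4$. Shifting the contour of integration gives
$$|\hat\varphi(k)e^{2\pi ik\cdot z}|\le\varepsilon e^{-2\pi\delta|k|}\qquad(z\in U_{r-\delta}).$$
Hence the series
$$p(z)=\sum_{k\ne0}\frac{\hat\varphi(k)e^{2\pi ik\cdot z}}{e^{2\pi ik\cdot\alpha}-1}$$
solves $pR_\alpha-p=\varphi-\hat\varphi(0)$. It is real on $\mathbb T^2$, and $|p|+|Dp|\le C\delta^{-\kappa-3}\varepsilon$ on $U_{r-\delta}$, with $C=C(\gamma,\kappa)$.

Suppose that this bound and $\varepsilon$ are less than $\delta/10$. Then $h=\mathrm{id}+p$ embeds $U_{r-\delta}$, with image containing $U_{r-2\delta}$. So $F_1=h^{-1}Fh=R_\alpha+\varphi_1$ is defined on $U_{r-4\delta}$, and
$$\varphi_1+p\circ F_1=p+\varphi\circ h.\tag{1.1}$$
It follows that
$$\varphi_1-\hat\varphi(0)=(\varphi\circ h-\varphi)-(p\circ F_1-p\circ R_\alpha)=O(\delta^{-2\kappa-6}\varepsilon^2).$$
Integrating (1.1) against the $F_1$-invariant measure $\nu_1=h^{-1}_*\nu$ gives $\int\varphi_1\,d\nu_1=0$. Thus $\hat\varphi(0)$, and hence $\varphi_1$, is $O(\delta^{-2\kappa-6}\varepsilon^2)$.

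Iterate with $\delta_n=2^{-n-4}r$. If $\varepsilon_0$ is small, the errors decrease superexponentially. The products $h_0\cdots h_n$ converge on $U_{r/2}$ to a conjugacy $\psi$ with $|D\psi-\mathrm{id}|<1/2$. It is injective, because the universal cover of $U_{r/2}$ is convex. No constant depends on $P$. ∎

### 1.2. A criterion for being loxodromic

**Lemma 1.2.** *Let $X$ be a rational, K3 or Enriques surface whose group of complex automorphisms is discrete. An automorphism with a Herman ring is loxodromic.*

*Proof.* Such an automorphism has a Zariski dense orbit. If an automorphism is not loxodromic, either an iterate lies in the identity component of the automorphism group, or it is parabolic and preserves a genus one fibration (see [Can14]). In the first case it has finite order. In the second, its action on the base has finite order, since $X$ is not birational to a torus [CF03, Prop. 3.6]. In neither case is there a Zariski dense orbit. ∎

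## 2. An automorphism of a rational surface

In this section we prove Theorem 1. As in Moncet's example, the map is a product of fibrewise multiplications. Ours are mutations in the sense of cluster varieties [GHK15], arranged so that the configuration of base points returns to its initial position.

### 2.1. Elementary transformations

Equip $\mathbb P^1\times\mathbb P^1$ with $\sigma(x,y)=(x^*,y^*)$. The Cayley transform, which is defined over $\mathbf Q(i)$, conjugates $\sigma$ to the standard real structure. For finite sets $A,B\subset\mathbf C^*$, let $X(A,B)$ be the blow-up at the points
$$(\xi,0),\ (\xi^*,\infty)\quad(\xi\in A),\qquad (0,\eta),\ (\infty,\eta^*)\quad(\eta\in B).$$
This is a real surface with real locus $\mathbb T^2$. For $\xi=|\xi|e$ with $|\xi|\ne0,1$, set
$$b_\xi(x)=\frac{\xi-x}{e-|\xi|x},\qquad V_\xi(x,y)=\Big(x,\frac y{b_\xi(x)}\Big),\qquad H_\xi(x,y)=\Big(\frac x{b_\xi(y)},y\Big).$$
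These maps commute with $\sigma$ and preserve the Haar measure of $\mathbb T^2$.

**Lemma 2.1.** *If $\xi\in A$ and $\xi^*\notin A$, then $V_\xi$ induces an isomorphism*
$$X(A,B)\longrightarrow X\big((A\setminus\{\xi\})\cup\{\xi^*\},\ |\xi|^{-1}B\big).$$
*The same holds for $H_\xi$, with the roles of $A$ and $B$ exchanged.*

*Proof.* The function $b_\xi$ has a simple zero at $\xi$ and a simple pole at $\xi^*$. So $V_\xi$ is the elementary transformation centred at $(\xi,0)$ and $(\xi^*,\infty)$, and its inverse is centred at $(\xi^*,0)$ and $(\xi,\infty)$. No other blown-up point lies on the fibres $x=\xi,\xi^*$. The other points on $y=0,\infty$ are fixed. Those on $x=0,\infty$ move as stated, since $b_\xi(0)=|\xi|$ and $b_\xi(\infty)=|\xi|^{-1}$. ∎

### 2.2. Construction of the automorphism

Let $t>0$ with $t\ne1$, and let $u,v\ne1$ have modulus $1$. Put
$$A=\{t^{-3},\,t,\,ut^3\},\qquad B=\{t^3,\,t^{-1},\,vt^{-3}\},\qquad X=X(A,B),$$
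and
$$K=H_{t^{-1}}H_{t^3},\qquad K'=H_{t^{-1}},\qquad W_c=V_{ut^c}V_{t^{-c}},$$
$$g_{t,u}=W_{-3}\circ(K'^{-1}W_2K')\circ(K^{-1}W_1K).$$

**Lemma 2.2.** *The map $g_{t,u}$ is an automorphism of $X$.*

*Proof.* We apply Lemma 2.1 at each step; its hypothesis holds because $u,v\neq1$. The maps $K$ and $K'$ multiply the first set by $t^{-2}$ and $t$ respectively. Their inverses undo their effect on the second set. The map $W_c$ replaces the elements $ut^c,t^{-c}$ of the first set by $ut^{-c},t^c$, and leaves the second set unchanged. The first set therefore evolves as follows:
$$A\xrightarrow{K}\{t^{-5},t^{-1},ut\}\xrightarrow{W_1}\{t^{-5},ut^{-1},t\}\xrightarrow{K^{-1}}\{t^{-3},ut,t^3\}$$
$$\xrightarrow{K'}\{t^{-2},ut^2,t^4\}\xrightarrow{W_2}\{ut^{-2},t^2,t^4\}\xrightarrow{K'^{-1}}\{ut^{-3},t,t^3\}\xrightarrow{W_{-3}}A.\qquad∎$$

Let $\varsigma(x,y)=(y,x)$. Replacing $(t,u,v)$ by $(t^{-1},v,u)$ exchanges $A$ and $B$. Hence
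$$f=g_{t,u}\circ\varsigma\circ g_{1/t,v}\circ\varsigma$$
is an automorphism of $X$ too.

### 2.3. The rotation vector

Let $h$ be a diffeomorphism of $\mathbb T^2$ preserving the Haar measure. Write a lift of $h$ as $z\mapsto Mz+p(z)$, with $p$ periodic, and define the affine map $\bar h(z)=Mz+\int p$ of $\mathbb T^2$. Invariance of the measure shows that $h\mapsto\bar h$ is a homomorphism.

**Lemma 2.3.** *For $0<t<1$ we have $\bar f(x,y)=(x/uv,\ uy/v)$. As $t\to0$, the map $f$ converges to $\bar f$ uniformly on compact subsets of $(\mathbf C^*)^2$.*

*Proof.* Let $\xi=|\xi|e$ and $s=\min(|\xi|,|\xi|^{-1})$. Then
$$b_\xi(x)=\Big(-\frac xe\cdot\frac{1-se/x}{1-sx/e}\Big)^{\pm1},$$
with the sign $+$ when $|\xi|<1$. The logarithm of the second fraction has mean zero on the unit circle, and tends to $0$ on compact subsets of $\mathbf C^*$ as $s\to0$. Thus $\bar V_\xi$ and $\bar H_\xi$ are obtained by replacing $b_\xi(x)$ with $(-x/e)^{\pm1}$, and the convergence follows.

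For $t<1$ we find
$$\bar W_c=(x,u^{\operatorname{sign}c}y),\qquad\bar K=\mathrm{id},\qquad\bar K'=(-xy,y).$$
The contributions of $W_1$ and $W_{-3}$ cancel, so $\bar g_{t,u}=\bar K'^{-1}\bar W_2\bar K'=(x/u,uy)$.

For $t>1$ we find $\bar W_c=(x,u^{-\operatorname{sign}c}y)$, $\bar K=\mathrm{id}$ and $\bar K'=(-x/y,y)$, so $\bar g_{t,u}=(x/u,y/u)$. Composing gives the formula for $\bar f$. ∎

### 2.4. Proof of Theorem 1

Take
$$u=\frac{2+i}{2-i},\qquad v=\frac{3+2i}{3-2i}.$$
These numbers are multiplicatively independent, by unique factorization in $\mathbf Z[i]$. Baker's theorem [Ba75, Thm. 3.1] gives $C$ such that $|u^mv^n-1|\ge(2+|m|+|n|)^{-C}$ for $(m,n)\ne(0,0)$. Hence $\bar f=R_\alpha$, where $\alpha$ is Diophantine and independent of $t$.

By Lemma 2.3, we have $f=R_\alpha+\varphi$ on $U_1(\{0\})$, with $\varphi\to0$ as $t\to0$. The mean of $\varphi$ lies in $\mathbf Z^2$, so it vanishes for small $t$. By Proposition 1.1, $X(\mathbf R)$ lies in a Herman ring for all sufficiently small $t>0$.

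The identity component of the automorphism group of $X$ descends to $\mathbb P^1\times\mathbb P^1$ and fixes the blown-up points. It fixes at least three points in each factor, so it is trivial. By Lemma 1.2, $f$ is loxodromic.

Finally, choose $t$ rational. Then $X$ and $f$ are defined over $\mathbf Q(i)$ and are compatible with $\sigma$. After the Cayley transform they are defined over $\mathbf Q$. ∎

**Remark 2.4.** Letting $u$ and $v$ vary, the same proof realizes every Diophantine vector over $\mathbf R$.

## 3. Enriques and K3 surfaces

The goal of this section is Theorem 2. We construct large Herman rings over $\mathbf R$, and then deform the surface to one defined over a number field. In the first step, we fix the rotation vector by a topological argument near a degenerate surface. This strategy is the one used by Cao [Cao26] on a different family.

### 3.1. A family of double covers

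For $\theta\in[1/4,7/4]^2$, put $a=2e^{i\pi\theta_1/2}$ and $b=2e^{i\pi\theta_2/2}$. Let
$$A(x)=(x+x^{-1}-a-a^{-1})(x+x^{-1}-\bar a-\bar a^{-1}),$$
and define $B(y)$ in the same way from $b$. The zeros $a,a^*,a^{-1},\bar a$ of $A$ are simple, and $A\ge0$ on the unit circle and on $\mathbf R^*$. All estimates below are uniform in $\theta$.

For small $\varepsilon>0$, let $X$ be the double cover of $\mathbb P^1\times\mathbb P^1$ given by
$$w^2=1+\varepsilon A(x)B(y).$$
The branch curve has bidegree $(4,4)$ and meets the lines $x,y\in\{0,\infty\}$ transversally. At a singular point in $(\mathbf C^*)^2$, the number $-1/\varepsilon$ would be a product of critical values of $A$ and $B$, which is impossible for small $\varepsilon$. So $X$ is a K3 surface, with holomorphic form $\Omega=dz_1\wedge dz_2/w$. It carries the commuting involutions
$$\sigma(x,y,w)=(x^*,y^*,\bar w),\qquad\iota(x,y,w)=(x^{-1},y^{-1},-w).$$

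Since $w\ne0$ over $(\pm1,\pm1)$, the involution $\iota$ is free. Thus $Y=X/\iota$ is an Enriques surface, in Horikawa's form [BHPV04]. The real locus of $X$ is $S\sqcup\iota S$, where $S$ is the torus $\{|x|=|y|=1,\ w>0\}$.

The fixed set of $\sigma\iota$ is empty. Otherwise it would be Zariski dense, and would contain a point with $x,y\in\mathbf R^*$ and $w^2\le0$. Hence $Y(\mathbf R)$ is a single torus.

The fibre of $X$ over $x$ is the curve $E_\lambda:w^2=1+\lambda B(y)$, with $\lambda=\varepsilon A(x)$. Let $g_2$ act on the generic fibre as translation by the divisor
$$[b]+[b^*]-[b^{-1}]-[\bar b],\qquad\text{where }[c]=(c,1)\in E_\lambda.$$
It is a birational map of a K3 surface, hence an automorphism. It preserves $\Omega$, and it commutes with $\sigma$ because the divisor is real. It also commutes with $\iota$. Indeed $A(x^{-1})=A(x)$, and $(y,w)\mapsto(y^{-1},-w)$ preserves $dy/(yw)$, so it is a translation of $E_\lambda$.

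Define $g_1$ by exchanging the roles of $(x,a)$ and $(y,b)$, and put $f=g_1g_2$.

### 3.2. Large Herman rings

Put $m(\zeta)=e^{4\pi|\operatorname{Im}\zeta|}$, so that $|A|\le Cm(z_1)$ and $|B|\le Cm(z_2)$. Over the region where $\varepsilon m(z_1)m(z_2)$ is small, $X$ has two sheets $w\approx\pm1$, exchanged by $\iota$. We use $z$ as a coordinate on the sheet containing $S$.

**Lemma 3.1.** *On this sheet, $f(z)=z+\theta+O(\varepsilon m(z_1)m(z_2))$.*

*Proof.* For small $\lambda\ne0$, the curve $E_\lambda$ is smooth. On the annulus where $|\lambda|m(z_2)$ is small and $w\approx1$, its Abel–Jacobi map lifts to
$$Z(z_2)=\int_0^{z_2}\frac{d\zeta}{w}=z_2+O(|\lambda|m(z_2)),$$
the estimate holding for bounded $\operatorname{Re}z_2$. The four points of the divisor lie in this annulus, and the signed sum of their coordinates is $4\arg b/2\pi=\theta_2$. So the image $z_2'$ of $z_2$ under $g_2$ is given by
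$$Z(z_2')=Z(z_2)+\theta_2+O(|\lambda|).$$
By Rouché's theorem, this equation has a solution $z_2'=z_2+\theta_2+O(|\lambda|m(z_2))$. The estimate extends to $\lambda=0$ by continuity. The same argument applies to $g_1$. ∎

Fix a Diophantine vector $\alpha\in[1/2,3/2]^2$, and write $\varepsilon=e^{-4\pi L}$.

**Proposition 3.2.** *There is $L_0$ with the following property. For all large $L$, setting $P=\{|v_1|+|v_2|\le L-L_0\}$, one can find $\theta$ and a holomorphic embedding $\psi:U_{1/2}(P)\to X$ such that $\psi(\mathbb T^2)=S$ and $f\psi=\psi R_\alpha$. The image of $\psi$ is disjoint from its transform by $\iota$.*

*Proof.* Let $\nu$ be the probability measure on $S$ proportional to $\Omega$. It is $f$-invariant. The mean displacement
$$\rho(\theta)=\int_S(f(z)-z)\,d\nu=\theta+O(\varepsilon)$$
is continuous in $\theta$. Brouwer's theorem, applied to $\theta\mapsto\theta-\rho(\theta)+\alpha$, gives $\theta=\alpha+O(\varepsilon)$ such that $\rho(\theta)=\alpha$.

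On $U_1(P)$ we have $\varepsilon m(z_1)m(z_2)\le e^{4\pi(2-L_0)}$. By Lemma 3.1, Proposition 1.1 applies as soon as $L_0$ is large enough, independently of $L$. ∎

### 3.3. Volumes

In this paragraph we use the unnormalized volume $|w|^{-2}\,d\mathrm{Leb}(z)$, a multiple of $\Omega\wedge\bar\Omega$. The form $\psi^*\Omega$ is invariant under $R_\alpha$. So it equals $c\,dz_1\wedge dz_2$, where $c=\int_S\Omega=1+O(\varepsilon)$. The volume of the Herman ring is therefore at least
$$c^2\operatorname{area}(P)=2L^2+O(L).\tag{3.1}$$

**Lemma 3.3.** *The volume of $X$ is $4L^2+O(L)$.*

*Proof.* The volume is $2\int|1+\varepsilon AB|^{-1}d\mathrm{Leb}$. Over $\operatorname{Im}z\in P$, the integrand is $1+O(\varepsilon m(z_1)m(z_2))$, and its integral is $2L^2+O(L)$.

For $v\in\mathbf R^2$, let $J(v)$ be the integral over the box $\operatorname{Im}z\in v+[0,1]^2$, and put
$$M(v)=\max\big(1,e^{4\pi(|v_1|+|v_2|-L)}\big).$$
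We claim that $M(v)J(v)$ is bounded for large $L$. Summing over the boxes that meet the complement of $P$ then gives a contribution $O(L)$, which proves the lemma.

Take any sequence of data $(L,\theta,v)$ with $L\to\infty$, and translate $z$ by $iv$. Along a subsequence, $(1+\varepsilon AB)/M(v)$ converges to
$$G=c_0+c_1\hat A(x)\hat B(y),\qquad\max(c_0,c_1)=1.$$
Here $\hat A$ is either $x^{\pm2}$ or a rescaled copy of some $A$, and similarly for $\hat B$. If $c_1\ne0$, then $v\to\infty$, so at least one of $\hat A,\hat B$ is a monomial.

It follows that $dG\ne0$ on the zero set of $G$ in $(\mathbf C^*)^2$. When $c_0\neq0$, differentiate in the variable of the monomial. When $c_0=0$, use that the zeros of the other factor are simple. Since $1/|\zeta|$ is locally integrable on $\mathbf C$, the quantity $M(v)J(v)$ stays bounded along the subsequence. This proves the claim. ∎

Thus the two Herman rings of $X$ occupy a proportion $1-O(1/L)$ of the volume. We now fix $L$ so that the lower bound for this proportion given by (3.1) exceeds $1-\eta$.

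### 3.4. Deformation to a number field

We use the deformation theory of K3 surfaces as presented in [Hu16]. We also use the theorem of Pjateckiĭ-Šapiro and Šafarevič [PS73]: *a projective K3 surface whose rational transcendental Hodge structure is one-dimensional over a CM field of Hodge endomorphisms is defined over $\overline{\mathbf Q}$.*

**Step 1: real deformations.** Let $T\subset H^2(X;\mathbf Q)$ be the $(-1)$-eigenspace of $\iota^*$. It has signature $(2,10)$, and $\Omega\in T_{\mathbf C}$. The isometry $f^*$ of $T$ preserves a lattice, the positive plane given by $\Omega$, and the negative definite complement of this plane. So it has finite order. Replacing $f$ by an iterate, and $\alpha$ by the corresponding multiple, we assume that $f^*$ is the identity on $T$.

Write $T=T^+\oplus T^-$ for the eigenspaces of $\sigma^*$. The fixed sets of $\sigma$ and $\sigma\iota$ have Euler characteristic $0$. By the Lefschetz formula, both maps have trace $-2$ on $H^2$, so $\sigma^*$ has trace $0$ on $T$. Moreover $\sigma^*\Omega=\bar\Omega$. Hence $T^+$ and $T^-$ both have signature $(1,5)$.

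The Kuranishi family of $X$ is universal, and its base is an open subset of the period quadric. Restrict it to the periods in $\mathbb P(T_{\mathbf C})$. Then $\iota$ and $f$ extend to commuting automorphisms of the fibres. The fibres are projective, being covers of Enriques surfaces. The involution $\sigma$ extends to the family and preserves the fibres $X_\omega$ with periods
$$\omega=\omega_++i\omega_-,\qquad\omega_\pm\in T^\pm_{\mathbf R},\quad\omega_\pm^2=1.$$
Let $\omega^0$ be the period of $X$, and let $\Omega_\omega$ be the holomorphic form of class $\omega$. For $\omega$ near $\omega^0$, the real loci of $X_\omega$ and $X_\omega/\iota$ keep the same topology.

The chart $\psi$ also deforms. Its image is Stein, so by Siu's theorem [Siu76] it has a Stein neighbourhood in the total space, which we may take $\sigma$-invariant. On this neighbourhood, lift real coordinate vector fields of the base to holomorphic vector fields, and average them with their conjugates. Their flows give embeddings $\chi_\omega:U_{1/3}(P)\to X_\omega$, compatible with the real structures, which tend to $\psi$ as $\omega\to\omega^0$. In particular,
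$$\chi_\omega^{-1}f_\omega\chi_\omega\longrightarrow R_\alpha\quad\text{uniformly on }U_{1/4}(P).\tag{3.2}$$

**Step 2: the rotation vector is a ratio of periods.** Let $\rho(\omega)$ be the mean displacement of the map in (3.2), for the invariant probability measure on $S_\omega=\chi_\omega(\mathbb T^2)$ proportional to $\Omega_\omega$.

Let $C_j\subset S_\omega$ be the cylinder swept out by the circle $\{z_j=0\}$ under the straight-line homotopy from the identity to $f_\omega$. With a suitable orientation,
$$\int_{C_j}\Omega_\omega=\rho_j(\omega)\int_{S_\omega}\Omega_\omega.$$
This is the usual formula for the flux. Invariance of the area shows that the left side is the same for all circles $\{z_j=\text{const}\}$, and averaging over these circles gives the right side.

Since $X_\omega$ is simply connected, the circle bounds a $2$-chain $D_j$, which we choose continuously in $\omega$. The cycle $C_j+D_j-f_\omega(D_j)$ has a constant integral homology class. Its period is $\int_{C_j}\Omega_\omega$, because $f_\omega$ preserves $\Omega_\omega$. All these periods are real. So there are rational linear forms $\ell_0,\ell_1,\ell_2$ on $T^+$ such that
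$$\rho_j(\omega)=\ell_j(\omega_+)/\ell_0(\omega_+).\tag{3.3}$$
These forms are linearly independent, because $\rho(\omega^0)=\alpha$ and $1,\alpha_1,\alpha_2$ are independent over $\mathbf Q$.

**Step 3: periods with complex multiplication.** Let $F\subset\mathbf R$ be a totally real cubic field. Choose $\xi\in F$ positive, with its two other conjugates negative. The quadratic space $M=(F,\operatorname{Tr}(\xi x^2))$ has signature $(1,2)$. Let $e\in M_{\mathbf R}$ be a unit vector spanning the positive eigenline of $F$. In a rational basis, $e$ is proportional to a vector whose coordinates form a basis of $F$.

There are rational isometric embeddings $j_\pm:M\to T^\pm$. Indeed, a nondegenerate rational form of rank at least $4$ represents every nonzero rational number that it represents over $\mathbf R$, so the three diagonal coefficients of $M$ can be split off in turn.

By Witt's theorem, there are $h_\pm\in O(T^\pm_{\mathbf R})$ with $h_\pm j_\pm e=\omega^0_\pm$. We can also arrange that $\ell_0,\ell_1,\ell_2$ are independent on $h_+j_+M_{\mathbf R}$, since every $3$-space containing $\omega_+^0$ has signature $(1,2)$.

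Write $h_\pm$ as a product of at most six reflections, and round their normal vectors to $q^{-1}\mathbf Z^6$ in a rational basis. For large integers $q$, this gives rational isometries
$$h_{\pm,q}=h_\pm+O(1/q),$$
whose entries have a common denominator $O(q^{12})$. Put
$$\omega^q=h_{+,q}j_+e+i\,h_{-,q}j_-e.$$

The CM field $F(i)$ acts on $M\oplus M=M\otimes\mathbf Q(i)$, which is one-dimensional over it. Under the embedding $h_{+,q}j_+\oplus h_{-,q}j_-$, the period $\omega^q$ is an eigenvector for this action. The adjoint of multiplication by an element is multiplication by its conjugate, so the action preserves the Hodge decomposition. Thus $M\oplus M$ is the transcendental Hodge structure of $X_{\omega^q}$, and this surface is defined over $\overline{\mathbf Q}$.

A K3 surface has no vector fields, so isomorphisms between K3 surfaces over $\overline{\mathbf Q}$ are defined over $\overline{\mathbf Q}$. This applies to $f$, to $\iota$, and to $\sigma$ viewed as an isomorphism with the conjugate surface. By Galois descent, $(X_{\omega^q},\iota,f_{\omega^q})$ with its real structure is defined over a real number field.

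**Step 4: a uniform Diophantine condition.** Suppose $\alpha\in\mathrm{DC}(\gamma,\kappa)$. Let $k\ne0$, and let $\Delta$ be the distance from $k\cdot\rho(\omega^q)$ to the nearest integer $k_0$. Since $\rho(\omega^q)=\alpha+O(1/q)$,
$$\Delta\ge\gamma|k|^{-\kappa}-C|k|/q.\tag{3.4}$$

For large $q$, the rational form $(k_1\ell_1+k_2\ell_2-k_0\ell_0)\circ h_{+,q}j_+$ on $M$ is nonzero. Its coefficients are $O(|k|)$, with a common denominator $d=O(q^{12})$. Its value at $e$, multiplied by $d$, is a fixed multiple of a nonzero algebraic integer of $F$ whose conjugates are $O(d|k|)$. The norm of this integer has absolute value at least $1$. So (3.3) gives
$$\Delta\ge c\,d^{-3}|k|^{-2}\ge c'q^{-36}|k|^{-2}.\tag{3.5}$$

Use (3.4) if $q\ge2C|k|^{\kappa+1}/\gamma$, and (3.5) otherwise. We obtain $\rho(\omega^q)\in\mathrm{DC}(\gamma',36\kappa+38)$, with $\gamma'>0$ independent of $q$.

**Proof of Theorem 2.** By (3.2) and Step 4, Proposition 1.1 applies to $f_{\omega^q}$ for large $q$. It gives a Herman ring parametrized by $U_{1/8}(P)$. This ring contains $S_{\omega^q}$ and is disjoint from its image under $\iota$.

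As in §3.3, its volume is at least $(\int_{S_{\omega^q}}\Omega_{\omega^q})^2\operatorname{area}(P)$. The period and the total volume both converge to those of $X$. So for large $q$ the two rings fill a proportion greater than $1-\eta$ of $X_{\omega^q}$. They project to a single Herman ring of the Enriques quotient, which contains its real locus. Both automorphisms are loxodromic by Lemma 1.2, and they are defined over a real number field by Step 3. ∎

## 4. Automorphisms of $X$ and diffeomorphisms of $X(\mathbf R)$

We prove Theorem 3 through a criterion for the density of a group of analytic diffeomorphisms of the sphere. Iterated commutators of maps close to the identity go back to Ghys [Gh93], and were applied to K3 surfaces in [FT23]. We use them to improve approximations, as in the Solovay–Kitaev algorithm for compact Lie groups [DN06]. Since our group is infinite-dimensional, the degree of the approximated Hamiltonians has to grow at each step.

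### 4.1. Estimates on the complex sphere

Let $\mathbb S\subset\mathbf R^3$ be the unit sphere, with area form $\omega_p=\det(p,\cdot,\cdot)$. Put
$$Q=\{p\in\mathbf C^3:p\cdot p=1\},\qquad Q_r=\{p\in Q:|\operatorname{Im}p|<\sinh r\}.$$
The domains $Q_r$ are simply connected and $SO(3)$-invariant. Let $\|\cdot\|_r$ be the supremum norm on $Q_r$. The constants $C$ depend only on an upper bound for $r$.

Let $\mathcal H_\ell$ be the space of real spherical harmonics of degree $\ell$. Put $\mathcal P_N=\bigoplus_{1\le\ell\le N}\mathcal H_\ell$ and $\mathcal P=\bigcup_N\mathcal P_N$. The Hamiltonian vector field of a function $H$ is denoted by $Z_H$.

**Lemma 4.1.**

1. *The component $H_\ell$ of degree $\ell$ of a holomorphic function $H$ on $Q_r$ satisfies $\|H_\ell\|_r\le(2\ell+1)\|H\|_r$.*
2. *For $Y\in\mathcal H_\ell$ and all $r,r'>0$, we have $\|Y\|_{r'}\le(2\ell+1)^2e^{\ell(r'-r)}\|Y\|_r$.*
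3. *For $\ell\ge1$, each $Y\in\mathcal H_\ell$ is a sum of at most $8\ell+6$ Poisson brackets $\{A,B\}$, with $A,B\in\mathcal P_{\ell/2+1}$ and $\|A\|_r,\|B\|_r\le C\ell\|Y\|_r^{1/2}$.*

*Proof.* The component $H_\ell$ is obtained by integrating the rotates of $H$ against $2\ell+1$ times the character of $\mathcal H_\ell$. The character has $L^1$ norm at most $1$, which gives (1).

Let $\zeta=x+iy$, so that $\zeta^\ell\in\mathcal H_\ell\otimes\mathbf C$ and $\|\zeta^\ell\|_r=e^{\ell r}$. For nonzero $Y,Y'\in\mathcal H_\ell\otimes\mathbf C$, Schur orthogonality gives
$$Y=\frac{2\ell+1}{\|Y'\|_{L^2}^2}\int_{SO(3)}\langle Y,Y'\circ R\rangle\,Y'\circ R\;dR.$$
Applied to the pair $(\zeta^\ell,Y)$, this yields
$$\|Y\|_{L^2}/\|\zeta^\ell\|_{L^2}\le(2\ell+1)e^{-\ell r}\|Y\|_r.$$
Applied to $(Y,\zeta^\ell)$, together with Carathéodory's theorem, it then yields
$$Y=\sum_{j=1}^{4\ell+3}c_j\,\zeta^\ell\circ R_j,\qquad\sum_j|c_j|\le(2\ell+1)^2e^{-\ell r}\|Y\|_r.$$
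This proves (2). For (3), use the identity
$$\{z\zeta^b,\zeta^a\}=\pm ia\,\zeta^{a+b}\tag{4.1}$$
with $a=\lceil\ell/2\rceil$ and $b=\lfloor\ell/2\rfloor$. Both entries are harmonic, and the product of their norms is at most $Ce^{\ell r}$. In each term, rescale the two entries to have equal norms, and take real parts. ∎

In particular, $\|Z_H\|_r\le CN^C\|H\|_r$ for $H\in\mathcal P_N$, by Cauchy's estimate on $Q_{r+1/N}$.

**Lemma 4.2.** *Let $g=\mathrm{id}+u$ and $h=\mathrm{id}+v$ be holomorphic maps $Q_r\to Q$ preserving $\mathbb S$, with $\|u\|_r,\|v\|_r\le s\le\delta/C$. On $Q_{r-\delta}$, with implied constants $C\delta^{-C}$:*

1. *$g^{-1}=\mathrm{id}-u+O(s^2)$. A product of $m$ such maps, with $ms\le\delta/C$, is the identity plus the sum of their displacements, up to $O(m^2s^2)$.*
2. *$ghg^{-1}h^{-1}=\mathrm{id}+Du\cdot v-Dv\cdot u+O(s^3)$.*
3. *If $g^*\omega=\omega$, then $u=Z_E+O(s^2)$ for a holomorphic function $E$ which is real and of mean zero on $\mathbb S$.*

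*Here maps are extended to a neighbourhood in $\mathbf C^3$ by homogeneity of degree one.*

*Proof.* This extension is compatible with composition. So (1) and (2) follow from Taylor's formula and Cauchy's estimates.

For (3), consider the homotopy $g_\lambda=(p+\lambda u)/\sqrt{(p+\lambda u)\cdot(p+\lambda u)}$. The homotopy formula gives $0=g^*\omega-\omega=d\beta$, where
$$\beta=\int_0^1g_\lambda^*\big(i_{\dot g_\lambda}\omega\big)\,d\lambda=\det(p,u,dp)+O(s^2).$$
By simple connectedness, $\beta=dE$. The tangential part of $u$ is therefore $Z_E+O(s^2)$. Its normal part is $O(s^2)$, since $2p\cdot u=-u\cdot u$. ∎

### 4.2. A density criterion

Let $\Gamma$ be a group of real-analytic area-preserving diffeomorphisms of $\mathbb S$. We say that $\mathsf P(N,r,s,\rho)$ holds if, for every $H\in\mathcal P_N$ with $\|H\|_r\le s$, some $g\in\Gamma$ extends holomorphically to $Q_r$ and satisfies
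$$\|g-\mathrm{id}-Z_H\|_r\le\rho s.$$

**Proposition 4.3.** *There are $N_0$ and $\rho_0>0$ such that, if $\mathsf P(N_0,2,s_0,\rho_0)$ holds for some $0<s_0\le\rho_0$, then the $\mathcal C^\infty$ closure of $\Gamma$ contains every diffeomorphism of $\mathbb S$ preserving area and orientation.*

The proof is an induction on the following lemma.

**Lemma 4.4.** *There is $C_0$ with the following property. Suppose that $N\ge C_0$ and $0<s\le\rho\le N^{-C_0}$. Put $\delta=\log(1/\rho)/4N$, and suppose that $1+\delta\le r\le2$. Then*
$$\mathsf P(N,r,s,\rho)\ \Longrightarrow\ \mathsf P\big(\tfrac54N,\ r-\delta,\ \rho^{1/3}s^2,\ \rho^{11/10}\big).$$

*Proof.* In this proof, $\lesssim$ and $O(\cdot)$ allow factors $N^C$, with $C$ absolute. Taking $C_0$ large, any fixed positive power of $\rho$ absorbs these factors, and $\delta\ge10/N$. We apply Lemma 4.2 with losses of domain of order $1/N$.

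**Claim.** *Let $\rho s\le\tau\le s/N^2$, and let $G\in\mathcal P_{7N/4}$ satisfy $\|G\|_r\le\tau^2$. Then some $g\in\Gamma$ satisfies $\|g-\mathrm{id}-Z_G\|_{r-1/N}\lesssim\tau\rho s$.*

By Lemma 4.1, $G$ is a sum of at most $CN^2$ brackets $\{A,B\}$, with $A,B\in\mathcal P_N$ of norm at most $CN^{3/2}\tau\le s$. The hypothesis provides elements $\mathrm{id}+Z_A+O(\rho s)$ and $\mathrm{id}+Z_B+O(\rho s)$ of $\Gamma$. Both are within $O(\tau)$ of the identity. Their commutator, taken in the appropriate order, is
$$\mathrm{id}+Z_{\{A,B\}}+O(\tau\rho s+\tau^3).$$
Multiplying these commutators adds an error $O(\tau^4)$. Since $\tau^2\le\rho s$, the claim follows.

Now put $s'=\rho^{1/3}s^2$, and let $H\in\mathcal P_{5N/4}$ satisfy $\|H\|_{r-\delta}\le s'$. Since $e^{N\delta}=\rho^{-1/4}$, Lemma 4.1 gives
$$\|H\|_r\lesssim\rho^{-5/16}s'=\rho^{1/48}s^2.$$
So the claim applies with $\tau=s/N^2$. It gives $g_1=\mathrm{id}+Z_H+O(\rho s^2)$ in $\Gamma$. By Lemma 4.2(3), and because $s^4\le\rho^2s^2$,
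$$g_1=\mathrm{id}+Z_H+Z_E+O(\rho^2s^2),\qquad\|E\|_{r-3/N}\lesssim\rho s^2,$$
where $E$ is real and of mean zero. The bound on $E$ is obtained by integrating the bound on $Z_E$.

Split $E=E'+E''$, where $E'$ is the projection to $\mathcal P_{7N/4}$. By Lemma 4.1 and Cauchy's estimate,
$$\|E'\|_r\lesssim\rho s^2,\qquad\|Z_{E''}\|_{r-\delta}\lesssim e^{-7N\delta/4}\rho s^2=\rho^{23/16}s^2.$$
Apply the claim to $-E'$, with $\tau=N^C\rho^{1/2}s$. It gives $g_2=\mathrm{id}-Z_{E'}+O(\rho^{3/2}s^2)$ in $\Gamma$. Therefore
$$\|g_1g_2-\mathrm{id}-Z_H\|_{r-\delta}\lesssim\rho^{23/16}s^2=\rho^{53/48}s'.$$
Since $53/48>11/10$, the left side is at most $\rho^{11/10}s'$. ∎

*Proof of Proposition 4.3.* Put
$$N_j=(5/4)^jN_0,\qquad\log(1/\rho_j)=(11/10)^j\sqrt{N_0},\qquad s_{j+1}=\rho_j^{1/3}s_j^2.$$
If $N_0$ is large, then $s_j\le\rho_j\le N_j^{-C_0}$ for all $j$, and the total loss of domain is
$$\sum_j\delta_j=\frac1{4\sqrt{N_0}}\sum_j(22/25)^j<1.$$
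So $\mathsf P(N_j,r_j,s_j,\rho_j)$ holds for all $j$, with $1<r_j\le2$.

Fix $H\in\mathcal P\setminus\{0\}$, and put $M_j=\lceil\|H\|_2/s_j\rceil$. For large $j$ there is $g_j\in\Gamma$ with
$$\|g_j-\mathrm{id}-Z_H/M_j\|_1\le\rho_js_j=o(1/M_j).$$
The flow of $Z_H$ preserves $\mathbb S$. So up to time $1$ it is defined on a complex neighbourhood of $\mathbb S$, and stays in $Q_{1/2}$. By the convergence of Euler's method, $g_j^{M_j}$ tends to the time-one map uniformly on this neighbourhood, hence in $\mathcal C^\infty(\mathbb S)$.

Polynomials are dense in $\mathcal C^\infty(\mathbb S)$, so the closure of $\Gamma$ contains all autonomous Hamiltonian flows. Products of such flows approximate every Hamiltonian diffeomorphism. By the theorems of Smale and Moser, every diffeomorphism of $\mathbb S$ preserving area and orientation is Hamiltonian. ∎

### 4.3. Surfaces of degree $(2,2,2)$

Put $\Pi=(1+x^2)(1+y^2)(1+z^2)$. Consider the surfaces
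$$X:\qquad\Pi-1+\tfrac12z(x+y)+xyz+R(x,y,z)=t^2,\tag{4.2}$$
where $R$ is a real polynomial of degree at most $2$ in each variable, with coefficients less than $t^4$ in absolute value. For fixed $t>0$, the smooth surfaces (4.2) form a non-empty open set of K3 surfaces of degree $(2,2,2)$. Let $s_1,s_2,s_3$ be their covering involutions.

We show that all of them satisfy Theorem 3 when $t$ is small. It suffices to consider an arbitrary sequence $X_n$ of such surfaces with $t=t_n\to0$, and to prove the conclusion for large $n$.

**The real locus.** For real $x,y,z$, the inequalities $|xyz|\le\frac13z^2+\frac34x^2y^2$ and $\frac12|zx|\le\frac14(z^2+x^2)$ give
$$\Pi-1+\tfrac12z(x+y)+xyz\ge\tfrac16(\Pi-1).$$
Also $|R|\le27t^4\Pi$. Dividing (4.2) by $\Pi$, we see that $X_n(\mathbf R)$ has no point at infinity and lies within $O(t)$ of the origin. After dilation by $1/t$, the equation becomes
$$q(x,y,z)+txyz+O(t^2)=1,\qquad q=x^2+y^2+z^2+\tfrac12z(x+y),$$
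uniformly on each ball of $\mathbf C^3$. In the coordinates $\xi=x+z/4$ and $\eta=y+z/4$ we have $q=\xi^2+\eta^2+\frac78z^2$. So $X_n(\mathbf R)$ is a sphere. We identify the quadric $\{q=1\}$ with $Q$ by rescaling $z$.

Radial projection maps $\mathbb S$ onto $X_n(\mathbf R)$, and is $\mathrm{id}+O(t)$ on each $Q_r$. The canonical area form, normalized to have mass $4\pi$, pulls back to $(1+h)\omega$. Here $h$ has mean zero and is $O(t)$ on each $Q_r$. By Lemma 4.1, the solution $k=\sum_\ell h_\ell/\ell(\ell+1)$ of $\Delta k=-h$ is also $O(t)$ on each $Q_r$.

Compose the radial projection with the flow of Moser's vector field $\nabla k/(1+\lambda h)$, for $0\le\lambda\le1$. This gives an area-preserving identification of $\mathbb S$ with $X_n(\mathbf R)$, which is still $\mathrm{id}+O(t)$ on each $Q_r$. Let $\Gamma_n$ be the group $\langle s_1,s_2,s_3\rangle$, transported to $\mathbb S$ in this way.

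**The limit Lie algebra.** Let $\mathcal L$ be the set of $H\in\mathcal P$ such that, for every $r$,
$$\limsup_{n\to\infty}\ \inf_{g\in\Gamma_n}\|g-\mathrm{id}-sZ_H\|_r=o(s)\qquad(s\to0^+).$$
The infimum is taken over the elements that extend to $Q_r$. By Lemma 4.2, $\mathcal L$ is a Lie subalgebra of $\mathcal P$. Sums come from products, opposites from inverses, and brackets from commutators at scale $\sqrt s$. (Compare the use of Poisson algebras in [BT22].)

**Lemma 4.5.** $\mathcal L=\mathcal P$.

*Proof.* As $t\to0$, the involution $s_i$ tends to the $q$-orthogonal reflection $s_i^0$ in the $i$-th coordinate vector. The products $s_1^0s_3^0$ and $s_2^0s_3^0$ are rotations about distinct axes, through an angle with cosine $-7/8$. They have infinite order, since $-7/4$ is not an algebraic integer. So they generate a dense subgroup of $SO(3)$, and $\mathcal H_1\subset\mathcal L$.

Next, up to $O(t^2)$,
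$$s_1:\xi\mapsto-\xi-tz(\eta-z/4),\qquad s_2:\eta\mapsto-\eta-tz(\xi-z/4),$$
the other coordinates being fixed. Hence
$$(s_1s_2)^2=\mathrm{id}+2tz\,(\xi\partial_\eta-\eta\partial_\xi)+O(t^2).$$
Conjugation by a map $\mathrm{id}+O(t)$ does not change this expansion. On $Q$, the vector field $2z(\xi\partial_\eta-\eta\partial_\xi)$ is $Z_G$, where $G\in\mathcal H_2$ is a nonzero multiple of $z^2$ minus its mean. Taking the $\lfloor s/t\rfloor$-th power of $(s_1s_2)^2$ shows that $G\in\mathcal L$.

Each $\mathcal H_\ell$ is an irreducible module under brackets with $\mathcal H_1$. So $\mathcal H_2\subset\mathcal L$. Formula (4.1) with $b=1$ shows that $\{\mathcal H_2,\mathcal H_\ell\}$ spans a space containing a nonzero element of $\mathcal H_{\ell+1}$. The lemma follows by induction. ∎

**Proof of Theorem 3.** Let $N_0$ and $\rho_0$ be given by Proposition 4.3. Choose finitely many $H_i$ in the unit ball of $(\mathcal P_{N_0},\|\cdot\|_2)$ such that every $H$ in this ball satisfies $\|Z_H-Z_{H_i}\|_2\le\rho_0/2$ for some $i$.

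By Lemma 4.5, there is $s_0\in(0,\rho_0]$ such that, for large $n$, each map $\mathrm{id}+s_0Z_{H_i}$ is within $\rho_0s_0/2$ of an element of $\Gamma_n$ on $Q_2$. Then $\Gamma_n$ satisfies $\mathsf P(N_0,2,s_0,\rho_0)$. Its closure therefore contains all diffeomorphisms preserving area and orientation. Since $s_1$ reverses the orientation, the closure is $\mathsf{Diff}_\mu(X_n(\mathbf R))$. ∎

**Proof of Corollary 2.** Topological entropy is continuous on the $\mathcal C^\infty$ diffeomorphisms of a compact surface [Ka80, Ne89]. The identity component of $\mathsf{Diff}_\mu(\mathbb S)$ is connected and contains maps of arbitrarily large entropy. So entropy takes every value in $[0,+\infty)$ on it, and the corollary follows from Theorem 3. ∎

## References

[Ba75] A. Baker, *Transcendental Number Theory*, Cambridge University Press, 1975.

[BHPV04] W. Barth, K. Hulek, C. Peters, A. Van de Ven, *Compact Complex Surfaces*, 2nd ed., Springer, 2004.

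[BT22] P. Berger, D. Turaev, *Generators of groups of Hamiltonian maps*, arXiv:2210.14710.

[Can99] S. Cantat, *Dynamique des automorphismes des surfaces projectives complexes*, C. R. Acad. Sci. Paris 328 (1999).

[Can14] S. Cantat, *Dynamics of automorphisms of compact complex surfaces*, in *Frontiers in Complex Dynamics*, Princeton University Press, 2014.

[CF03] S. Cantat, C. Favre, *Symétries birationnelles des surfaces feuilletées*, J. Reine Angew. Math. 561 (2003).

[Cao26] J. Cao, *Dynamics on projective K3 surfaces: Herman rings*, arXiv:2609.38013.

[DN06] C. Dawson, M. Nielsen, *The Solovay–Kitaev algorithm*, Quantum Inf. Comput. 6 (2006).

[FT23] S. Filip, V. Tosatti, *Gaps in the support of canonical currents on projective K3 surfaces*, arXiv:2302.08633.

[Gh93] É. Ghys, *Sur les groupes engendrés par des difféomorphismes proches de l'identité*, Bol. Soc. Brasil. Mat. 24 (1993).

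[GHK15] M. Gross, P. Hacking, S. Keel, *Birational geometry of cluster algebras*, Algebr. Geom. 2 (2015).

[He79] M. Herman, *Sur la conjugaison différentiable des difféomorphismes du cercle à des rotations*, Publ. Math. IHÉS 49 (1979).

[Hu16] D. Huybrechts, *Lectures on K3 Surfaces*, Cambridge University Press, 2016.

[Ka80] A. Katok, *Lyapunov exponents, entropy and periodic orbits for diffeomorphisms*, Publ. Math. IHÉS 51 (1980).

[KM09] J. Kollár, F. Mangolte, *Cremona transformations and diffeomorphisms of surfaces*, Adv. Math. 222 (2009).

[Mon12] A. Moncet, *Géométrie et dynamique sur les surfaces algébriques réelles*, thesis, Université de Rennes 1, 2012, arXiv:1207.0390.

[Ne89] S. Newhouse, *Continuity properties of entropy*, Ann. of Math. 129 (1989).

[PS73] I. Pjateckiĭ-Šapiro, I. Šafarevič, *The arithmetic of K3 surfaces*, Proc. Steklov Inst. Math. 132 (1973).

[Siu76] Y.-T. Siu, *Every Stein subvariety admits a Stein neighborhood*, Invent. Math. 38 (1976).
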